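# Hilbert space embeddings of positive definite matrices and the S-divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel methods for positive definite matrices require a distance that comes from a Hilbert space. Neither the Riemannian distance nor the square root $\delta_S$ of the S-divergence has this property. We determine by how much they fail. The least distortion of a Hilbert space embedding of the $n\times n$ positive definite matrices is of order $n$ for $\delta_S$. For the Riemannian distance on a ball of large radius $r$, it is of order $n^{3/2}\sqrt{\log r}$. We also find the order for all fractional powers of the Finsler distances defined by unitarily invariant norms. The picture changes when the embedding may depend on the data: an explicit nonexpansive embedding centered at the S-mean preserves the root mean square of $\delta_S$ within a factor $2$, in every dimension. This yields near neighbor search with constant approximation and sublinear query time, and a spectral gap inequality for the rank distance.

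## 1. Introduction

Hermitian positive definite matrices occur as data throughout statistics and imaging. Their natural distances are invariant under congruence, whereas many algorithms for classification and search need a Hilbert space. It is therefore important to know how much of the invariant geometry a Hilbert space can retain.

Sra [19] proved that the square root of the S-divergence is a metric, and that this metric has no isometric Hilbert space embedding. We answer the quantitative question that remains. Up to absolute constants, (a) the best embedding of the whole cone distorts distances by a factor equal to the order of the matrices; and (b) an embedding adapted to a data set loses nothing on average.

### 1.1. Background and notation

Let $\mathbb P_n$ be the cone of $n\times n$ Hermitian positive definite matrices. For $X,Y\in\mathbb P_n$, let $e^{u_1},\dots,e^{u_n}$ be the eigenvalues of $X^{-1}Y$. With $s(u):=\log\cosh(u/2)$, the *S-divergence* is
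$$
\delta_S^2(X,Y):=\log\det\tfrac{X+Y}{2}-\tfrac12\log\det(XY)=\sum\nolimits_i s(u_i).
$$
Each symmetric gauge function $\Phi$ defines a Finsler distance $\delta_\Phi(X,Y):=\Phi(u)$. Examples are the Riemannian distance $\delta_R=\|u\|_2$ and the Thompson distance $\delta_T=\|u\|_\infty$. Since $\frac1{10}\min(u^2,|u|)\le s(u)\le\min(u^2/8,|u|/2)$ for real $u$,
$$
\tfrac1{10}\min(\delta_R^2,\delta_R)\le\delta_S^2\le\min\big(\tfrac18\delta_R^2,\ \tfrac n2\delta_T\big).\tag{1.1}
$$

The symbols $\lesssim$ and $\asymp$ hide absolute constants, and a subscript indicates an allowed dependence. The *distortion* $c_2(\mathcal X,d)$ is the infimum of the numbers $D$ for which some map $f$ from $\mathcal X$ to a Hilbert space satisfies $d(x,y)/D\le\|f(x)-f(y)\|\le d(x,y)$.

We call a symmetric kernel $K$ *negative definite* if it vanishes on the diagonal and $\sum c_ic_jK(x_i,x_j)\le0$ whenever $\sum c_i=0$. By Schoenberg's theorems [6, App. C], these are exactly the kernels $\|f(x)-f(y)\|^2$, and for them $e^{-\beta K}$ is positive definite for all $\beta>0$.

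The map $A+iB\mapsto\left[\begin{smallmatrix}A&-B\\B&A\end{smallmatrix}\right]$ sends $\mathbb P_n$ to real matrices of order $2n$ and repeats each $u_i$ twice. On real matrices $e^{-\delta_S^2/2}$ is a positive definite kernel [19, §3.1]. Hence $e^{-\beta\delta_S^2}$ is positive definite on $\mathbb P_n$ for every integer $\beta\ge1$.

Let $G$ be the group of real upper triangular $n\times n$ matrices with positive diagonal. Each real $X\in\mathbb P_n$ equals $gg^T$ for a unique $g\in G$. For a smooth curve $g$ in $G$ with $A=g^{-1}g'$, the Riemannian speed of $gg^T$ is
$$
\|A+A^T\|_F\ge\|A\|_F.\tag{1.2}
$$
Geodesics between real matrices stay real, so they have this form. Our lower bounds use only real matrices, and all results also hold for the real cone.

Our results relate to earlier work as follows.

- Isometric embeddings are ruled out for $\delta_S$ in [19], for $\delta_R$ in [12], for powers of $\delta_R$ in [16], and for the quantum Jensen–Shannon metric in [21]. These results give no growth rate for the distortion.
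- For *fixed* $n$, fractional powers of $\delta_R$ have finite distortion by work of Lang and Schlichenmaier [15], and balls have distortion of order $\sqrt{\log r}$ by work of Tessera [20]. Theorems 2.1, 3.1 and 3.2 give the dependence on $n$, which to our knowledge is new.
- For $\delta_R$ it is well known that the logarithm at the barycenter preserves distances on average; see [13], and see [18] for average distortion in general. Theorem 4.1 supplies a substitute for the logarithm for the non-geodesic metric $\delta_S$.

**Further consequences.** The S-divergence was proposed for similarity search [10], and Theorem 5.1 gives a guarantee for that task whose approximation factor and exponent are independent of $n$. Corollary 4.3 shows that expanders do not embed into complex matrices with the rank distance.

## 2. The distortion of $\delta_S$

This section is devoted to our main result.

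**Theorem 2.1.** *We have $c_2(\mathbb P_n,\delta_S)\asymp n$. More precisely:*

*(a) There is a negative definite kernel $K$ on $\mathbb P_n$ with $n^{-2}\delta_S^2\lesssim K\lesssim\delta_S^2$.*

*(b) Let $n\ge36$ and $r\ge\sqrt{6\log\max(n,100)}$. Let $f$ be a uniformly continuous map from $(\mathbb P_n,\delta_S)$ to a Hilbert space such that $\|f(X)-f(Y)\|\le1$ whenever $\delta_S(X,Y)\le r$. Then there are $X,Y$ with*
$$
\delta_S(X,Y)\ge nr/31\qquad\text{and}\qquad\|f(X)-f(Y)\|\le35 .
$$

We prepare the two parts in turn.

### 2.1. Kernels with a prescribed bandwidth

Fix a smooth real function $\varphi$ supported in $[-1,1]$ with $\int\varphi^2=1$.

**Lemma 2.2.** *For every $t>0$ there is a negative definite kernel $k_t$ on $\mathbb P_n$ such that*
$$
k_t\lesssim\min(1,\delta_R^2/t^2),\qquad\text{and}\qquad k_t(X,Y)\ge\tfrac12\quad\text{if}\quad\delta_T(X,Y)\ge20nt .
$$

*Proof.* For $t<1$, take $k_t=2(1-e^{-\beta\delta_S^2})$ with $\beta=\lceil t^{-2}\rceil$. The first claim follows from (1.1), and the second from $s(20t)\ge t^2$.

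Let $t\ge1$. After doubling the order, it suffices to treat real matrices with the threshold $10nt$. Define a unit vector of $L_2(\mathbb R^n)$ by
$$
\xi(x):=\prod_{i=1}^n(2t|x_i|)^{-1/2}\,\varphi\Big(\frac{\log|x_i|}{t}-3(n+1-i)\Big).
$$
On its support $1\le|x_i|\le e^{4nt}$, and $|x_j|\le e^{-t}|x_i|$ for $i<j$. Let $G$ act unitarily by $(\pi(g)\xi)(x)=(\det g)^{-1/2}\xi(g^{-1}x)$, and set
$$
k_t(gg^T,hh^T):=\|\pi(g)\xi-\pi(h)\xi\|^2\le4 .
$$

Along a curve with $A=g^{-1}g'$, the speed of $\pi(g)\xi$ is the norm of
$$
\sum_iA_{ii}\big(x_i\partial_i+\tfrac12\big)\xi+\sum_{i<j}A_{ij}\,x_j\partial_i\xi .
$$
The summands are mutually orthogonal. For two diagonal terms this follows from $\int\varphi\varphi'=0$. For the other pairs it follows from parity, since $x_j\partial_i\xi$ is odd in exactly the variables $x_i,x_j$. Moreover,
$$
\big\|(x_i\partial_i+\tfrac12)\xi\big\|=\frac{\|\varphi'\|_2}{t},\qquad
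\|x_j\partial_i\xi\|\le e^{-t}\Big(\frac12+\frac{\|\varphi'\|_2}{t}\Big)\lesssim\frac1t .
$$
The speed is therefore $\lesssim\|A\|_F/t$. Integrating along a geodesic and using (1.2) proves the first claim.

For the second claim, let $X=g_1g_1^T$, $Y=g_2g_2^T$ and $g=g_1^{-1}g_2$. If $\delta_T(X,Y)\ge10nt$, then $\|g\|\ge e^{5nt}$, after exchanging $X$ and $Y$ if necessary. So some entry satisfies $|g_{ij}|>e^{4nt}$. Let $x$ be random with density $\xi^2$. Changing the sign of $x_j$ preserves its law, and for at least one of the two signs $|(gx)_i|\ge|g_{ij}x_j|>e^{4nt}$. Thus $gx$ lies outside the support of $\xi$ with probability at least $\frac12$. By Cauchy–Schwarz, $\langle\xi,\pi(g)\xi\rangle\le2^{-1/2}$, so $k_t(X,Y)\ge2-\sqrt2$. ∎

### 2.2. An inequality for triangular matrices

Call a continuous function $\psi:G\to[0,\infty)$ *negative definite* if the kernel $\psi(g^{-1}h)$ is negative definite. Then $\psi(g^{-1})=\psi(g)$, and $\sqrt\psi$ is subadditive. We first recall an averaging device of Aharoni, Maurey and Mityagin and of Gromov; see [1, 11].

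**Lemma 2.3.** *Let $f$ be a uniformly continuous map from $(\mathbb P_n,\delta_S)$ to a Hilbert space. There is a negative definite $\psi$ on $G$ such that each $\psi(g)$ lies between the infimum and the supremum over $h\in G$ of $\|f(hh^T)-f(hgg^Th^T)\|^2$.*

*Proof.* By (1.1), $f$ is uniformly continuous for the geodesic metric $\delta_R$, so this expression is bounded in $h$. The group $G$ is solvable, so its bounded functions carry a right-invariant mean. Let $\psi(g)$ be the mean of the expression. Then $\psi(g_1^{-1}g_2)$ is the mean of $\|f(hg_1g_1^Th^T)-f(hg_2g_2^Th^T)\|^2$, and hence is a negative definite kernel. Finally $\psi(g)\to0$ as $g\to I$, and subadditivity of $\sqrt\psi$ gives continuity everywhere. ∎

For the rest of this subsection let $n\ge36$ and $m=\lfloor n/3\rfloor$, so that $m\ge12$ and $n\le4m$. Let $L\ge\max(n,100)$. We use the following elements of $G$.

- For $a\in\mathbb R^{2m\times m}$, the matrix $U(a)$ is the identity with $a$ inserted in rows $1,\dots,2m$ and columns $2m+1,\dots,3m$.
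- For $v\in\mathbb R^{j-1}$, padded with zeros, $T_j(v):=I+ve_j^T$.
- $z_L:=U\big(L^{m/2-3}\left[\begin{smallmatrix}I_m\\0\end{smallmatrix}\right]\big)$.

Each has the form $g=I+B$ with $B^2=0$. Such a $B$ is orthogonally similar to a direct sum of zeros and blocks $\left[\begin{smallmatrix}0&\sigma\\0&0\end{smallmatrix}\right]$. Each nonzero singular value $\sigma$ of $B$ thus gives two eigenvalues $e^{\pm u}$ of $gg^T$, where $2\sinh(u/2)=\sigma$. The other eigenvalues equal $1$. We have
$$
2\log\sigma\le u\le2\log(1+\sigma),\qquad 2s(u)=\log(1+\sigma^2/4).\tag{2.1}
$$
In particular,
$$
z_Lz_L^T\ \text{ has $m$ pairs of eigenvalues }e^{\pm u},\quad\text{with}\quad\tfrac m2\log L\le u\le m\log L.\tag{2.2}
$$

The next inequality is the source of all our lower bounds. It controls $\psi(z_L)$ by values of $\psi$ at rank one perturbations of $I$. Yet $z_L$ has $m$ times as many nontrivial singular values, and their logarithms are larger by a factor of order $m$.

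**Theorem 2.4.** *Let $x$, $y$, $v$ be uniform on $[-1,1]^{2m}$, $[-1,1]^m$, $[-1,1]^{j-1}$, with $x,y$ independent. Every negative definite $\psi$ on $G$ satisfies*
$$
\psi(z_L)\le600\Big(\mathbb E\,\psi\big(U(xy^T)\big)+\frac1m\sum_{j=m+1}^{2m}\mathbb E\,\psi\big(T_j(L^2v)\big)\Big).\tag{2.3}
$$

The proof uses almost invariant spectral measures, as in Burger's approach to relative property (T) [9]. That property was used as an obstruction to embeddings in [4].

*Proof.* Let $Q$ be any number larger than the bracket in (2.3). Put $\varepsilon=1/20$ and $\beta=\varepsilon^2/(2Q)$. The function $e^{-\beta\psi}$ is continuous and positive definite. By the GNS construction, it equals $\langle\xi,\pi(\cdot)\xi\rangle$ for a strongly continuous unitary representation $\pi$ and a unit vector $\xi$. In particular,
$$
\|\pi(g)\xi-\xi\|^2\le2\beta\psi(g).\tag{2.4}
$$
Since $U(a)U(a')=U(a+a')$, the spectral theorem for abelian groups [6, App. D] gives a projection-valued measure $E$ on $\mathbb R^{2m\times m}$ with
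$$
\pi(U(a))=\int e^{i\operatorname{tr}(\chi^Ta)}\,dE(\chi).
$$
Let $\mu(\Omega)=\|E(\Omega)\xi\|^2$. Let $M_j(\chi)$ be the largest modulus of an entry in the first $j$ rows of $\chi$.

*Step 1: $M_{2m}$ is usually less than $L$.* Suppose that $|\chi_{il}|\ge L$. Integrating over $y_l$ shows that $|(\chi y)_i|\le2$ with probability at most $2/L$. When $|(\chi y)_i|>2$, integrating over $x_i$ gives $\mathbb E_x\cos(x^T\chi y)\le\frac12$. Hence $\mathbb E(1-\cos x^T\chi y)\ge\frac14$. It follows that
$$
\mu\{M_{2m}\ge L\}\le4\,\mathbb E\big(1-e^{-\beta\psi(U(xy^T))}\big)\le2\varepsilon^2.\tag{2.5}
$$

*Step 2: most rows increase the maximum by a factor $L$.* For $m<j\le2m$ let $\Omega_j=\{M_j<LM_{j-1}\}$. Write $T=T_j(L^2v)$, and let $h$ be its leading $2m\times2m$ block. Since $TU(a)T^{-1}=U(ha)$, uniqueness of $E$ gives
$$
\pi(T)E(\Omega_j)\pi(T)^{-1}=E\{\chi:h^T\chi\in\Omega_j\}.
$$
Consequently,
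$$
\mu(\Omega_j)\le\mu\{\chi:h^T\chi\in\Omega_j\}+2\|\pi(T)\xi-\xi\|.\tag{2.6}
$$

The matrix $h^T\chi$ arises from $\chi$ by adding $L^2v^T\chi$ to row $j$, which leaves $M_{j-1}$ unchanged. If $M_{j-1}(\chi)=0$, then $h^T\chi\notin\Omega_j$. Otherwise choose $i<j$ and $l$ with $|\chi_{il}|=M_{j-1}(\chi)$. Given all coordinates of $v$ except $v_i$, the $(j,l)$ entry of $h^T\chi$ is uniform on an interval of length $2L^2M_{j-1}(\chi)$. So for each fixed $\chi$, the probability that $h^T\chi\in\Omega_j$ is at most $1/L$.

Average (2.6) over $v$ and $j$. By (2.4) and Cauchy–Schwarz,
$$
\frac1m\sum_{j=m+1}^{2m}\mu(\Omega_j)\le\frac1L+2\varepsilon.\tag{2.7}
$$

*Step 3: the first $m$ rows are small.* Apply Markov's inequality to (2.7), and use (2.5). Outside a set of measure $2/L+4\varepsilon+2\varepsilon^2\le0.225$, the matrix $\chi$ lies in at most $m/2$ of the sets $\Omega_j$ and has $M_{2m}<L$. Since $M_j$ is nondecreasing in $j$, such a $\chi$ has $M_m\le L^{1-m/2}$. Therefore
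$$
\Big|L^{m/2-3}\sum\nolimits_{i\le m}\chi_{ii}\Big|\le\frac m{L^2}\le\frac1L .
$$
Integrating the cosine of this quantity gives
$$
e^{-\beta\psi(z_L)}\ge1-\tfrac12L^{-2}-2(0.225)>\tfrac12 .
$$
Thus $\psi(z_L)\le800Q\log2\le600Q$. ∎

### 2.3. Proof of Theorem 2.1

(a) We sum over scales, in the manner of Assouad [5]:
$$
K:=\big(1-e^{-\delta_S^2}\big)+\sum_{t\in\{1,2,4,\dots\}}t\,k_t .
$$
By Lemma 2.2 the sum is $\lesssim\min(\delta_R^2,\delta_R)$, so $K\lesssim\delta_S^2$ by (1.1).

If $\delta_T\ge20n$, choose the power of two with $\delta_T/(40n)<t\le\delta_T/(20n)$. Then $K\ge t/2\ge\delta_S^2/(40n^2)$ by (1.1). If $\delta_T<20n$, then $\delta_S^2\le10n^2$, and $K\ge\frac12\min(1,\delta_S^2)\ge\delta_S^2/(20n^2)$.

(b) Let $L=e^{r^2/6}$, and take $\psi$ from Lemma 2.3. Each $g$ on the right of (2.3) differs from $I$ by a matrix of rank at most one and norm at most $L^3$. By (2.1), $\delta_S^2(I,gg^T)\le6\log L=r^2$, so $\psi(g)\le1$.

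Theorem 2.4 gives $\psi(z_L)\le1200<35^2$. Hence some pair $X=hh^T$, $Y=hz_Lz_L^Th^T$ has $\|f(X)-f(Y)\|\le35$. By (2.2),
$$
\delta_S^2(X,Y)=2m\,s(u)\ge\frac{m^2\log L}{10}\ge\frac{n^2r^2}{960}.
$$

Part (a) gives $c_2\lesssim n$. Given a nonexpansive embedding $f$ of distortion $D$, part (b) applied to $f/r$ gives $D\ge n/1085$. For $n<36$ this bound is trivial. ∎

## 3. Connections with $\delta_R$ and the Finsler distances

Lemma 2.2 and Theorem 2.4 also give matching bounds for the other standard distances. Table 1 lists the outcome.

| Space | Distance | Order of $c_2$ | Ref. |
|---|---|---|---|
| $\mathbb P_n$ | $\delta_S$ | $n$ | Thm. 2.1 |
| Riemannian ball of radius $r\ge n^{12}$ | $\delta_R$ | $n^{3/2}\sqrt{\log r}$ | Thm. 3.2 |
| $\mathbb P_n$ | $\delta_R^\theta$ or $\delta_T^\theta$ | $n^{3\theta/2}$ | Thm. 3.1 |
| $\mathbb P_n$ | $\delta_\Phi^\theta$, with $\Phi$ the $\ell_p$ norm | $n^{\theta+\theta\max(1/2,1/p)}$ | Thm. 3.1 |

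*Table 1. Optimal distortions for $n\ge2$. In the last two rows $0<\theta<1$, and the constants depend only on $\theta$.*

Below, $D_j(t)$ is the identity matrix with its $j$th diagonal entry replaced by $e^{-t}$. Note that
$$
D_j(t)\,T_j(v)\,D_j(t)^{-1}=T_j(e^tv).\tag{3.1}
$$

### 3.1. Fractional powers

**Theorem 3.1.** *Let $\Phi$ be a symmetric gauge function on $\mathbb R^n$, let $\alpha=\max_{w\ne0}\|w\|_2/\Phi(w)$, and let $0<\theta<1$. With $\mathbf 1=(1,\dots,1)$,*
$$
c_2(\mathbb P_n,\delta_\Phi^\theta)\asymp_\theta\big(n\,\alpha\,\Phi(\mathbf 1)\big)^\theta .
$$

*Proof.* By Lemma 2.2, the kernel $K=\sum_{t\in2^{\mathbb Z}}t^{2\theta}k_t$ satisfies $(\delta_T/n)^{2\theta}\lesssim K\lesssim_\theta\delta_R^{2\theta}$. Since $\delta_R\le\alpha\delta_\Phi$ and $\delta_\Phi\le\Phi(\mathbf 1)\delta_T$, the upper bound follows.

For the lower bound we may assume $n\ge36$, because $\alpha\Phi(\mathbf 1)\le n^{3/2}$. By Lemma 2.3, an embedding of distortion $D$ gives a negative definite $\psi$ with
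$$
D^{-2}\delta_\Phi(I,gg^T)^{2\theta}\le\psi(g)\le\delta_\Phi(I,gg^T)^{2\theta}.
$$
Let $t=2\log L$. Keep the $m$ coordinates of largest modulus in a vector attaining $\alpha$, and rescale. This gives $w\in\mathbb R^m$ with $\|w\|_2=t$ and $\Phi(w,0)\le2t/\alpha$. Let $\omega_j=\epsilon_jw_{\sigma(j)}$, where $\sigma$ is a uniform random permutation and the $\epsilon_j$ are independent and uniform on $[-1,1]$. We claim that
$$
\frac1m\sum_j(1-\cos t\zeta_j)\le56\,\mathbb E\big(1-\cos\langle\zeta,\omega\rangle\big)\qquad(\zeta\in\mathbb R^m).\tag{3.2}
$$

To see this, put
$$
W=\sum_j\min\big(1,\zeta_j^2w_{\sigma(j)}^2\big),\qquad p=\frac1m\sum_j\min(1,t^2\zeta_j^2).
$$
Then $p\le\min(1,\mathbb EW)$. Expanding the square gives $\mathbb EW^2\le\mathbb EW+2(\mathbb EW)^2$. Using $|\sin x/x|\le1-\frac17\min(1,x^2)$ and then Cauchy–Schwarz, we obtain
$$
\mathbb E(1-\cos\langle\zeta,\omega\rangle)\ge\mathbb E(1-e^{-W/7})\ge\frac17\,\mathbb E\frac W{1+W}\ge\frac{(\mathbb EW)^2}{7\,\mathbb E(W+W^2)}\ge\frac p{28}.
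$$
The left side of (3.2) is at most $2p$, which proves the claim.

Apply Bochner's theorem to $e^{-\beta\psi}$ on the diagonal subgroup with coordinates $m+1,\dots,2m$. Integrate (3.2) against the resulting measure, divide by $\beta$, and let $\beta\to0$. This gives
$$
\frac1m\sum_{j=m+1}^{2m}\psi(D_j(t))\le56\,\mathbb E\,\psi\big(e^{\operatorname{Diag}(0,\omega,0)}\big)\lesssim(t/\alpha)^{2\theta}.
$$
By (3.1) and subadditivity of $\sqrt\psi$, the bracket in (2.3) is $\lesssim(t/\alpha)^{2\theta}+O_{n,\Phi}(1)$. By (2.2), $\delta_\Phi(I,z_Lz_L^T)\gtrsim nt\,\Phi(\mathbf 1)$. Apply Theorem 2.4, divide by $t^{2\theta}$, and let $t\to\infty$. ∎

### 3.2. The Riemannian distance

**Theorem 3.2.** *Let $n\ge2$ and $r\ge n^{12}$, and let $\mathcal B$ be a $\delta_R$-ball of radius $r$ in $\mathbb P_n$. Then*
$$
c_2(\mathcal B,\delta_R)\asymp n^{3/2}\sqrt{\log r}.
$$

We may center $\mathcal B$ at $I$. Write $|g|=\delta_R(I,gg^T)$. We need a local version of Lemma 2.3, for which we use a controlled Følner function in the spirit of [20].

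**Lemma 3.3.** *Let $r\ge n^{12}$ exceed a suitable absolute constant. Suppose that $\mathcal B$ embeds with distortion $D\le n^{3/2}\sqrt{\log r}$. Then there is a negative definite $\psi$ on $G$ with*
$$
|g|/(4D)\le\sqrt{\psi(g)}\le2|g|\qquad\text{whenever }|g|\le\sqrt r .
$$

*Proof.* Write $h\in G$ as $Ve^{\operatorname{Diag}y}$, where $V$ has unit diagonal. Lebesgue measure in $(V,y)$ is right invariant. Let $\tau=cr/n^{3/2}\ge1$ for a small absolute constant $c$. Let $\eta$ be the unit vector in $L_2(G)$ proportional to
$$
\prod_i\varphi(y_i/\tau)\prod_{i<k}\varphi\big(e^{-3\tau(k-i)}V_{ik}\big).
$$
On the support of $\eta$, the matrix $V$ is conjugate by $\operatorname{Diag}(e^{-3\tau i})$ to a unit triangular matrix with entries of modulus at most $1$. Hence $\|h^{\pm1}\|\le e^{O(n\tau)}$, and $|h|\le r/2$ if $c$ is small.

Right translation in the direction $e_ie_i^T$ acts as $\partial/\partial y_i$. In the direction $e_je_k^T$ with $j<k$, it acts as $e^{y_j-y_k}\sum_{i\le j}V_{ij}\,\partial/\partial V_{ik}$. Applied to $\eta$, these operators give functions of norm $\lesssim1/\tau$ and $\lesssim ne^{-\tau}$, respectively. By (1.2),
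$$
\|\eta(\cdot\,g)-\eta\|_2\lesssim n^2|g|/\tau\lesssim n^{7/2}|g|/r.\tag{3.3}
$$

Compose the given embedding with the feature map of the Gaussian kernel $r\exp(-\|x-x'\|^2/2r)$. This gives a nonexpansive map $f$ on $\mathcal B$ with $\|f\|=\sqrt r$ and $\|f(X)-f(Y)\|\ge\delta_R(X,Y)/(2D)$ for $\delta_R(X,Y)\le\sqrt r$. Put $F(h)=\eta(h)f(hh^T)$, extended by zero. The function $\psi(g)=\|F(\cdot\,g)-F\|_2^2$ is negative definite. For $|g|\le\sqrt r$,
$$
F(hg)-F(h)=\eta(h)\big[f(hgg^Th^T)-f(hh^T)\big]+\big[\eta(hg)-\eta(h)\big]f(hgg^Th^T),
$$
and $f$ is evaluated inside $\mathcal B$ whenever its coefficient is nonzero. The first term has norm between $|g|/(2D)$ and $|g|$. By (3.3), the second has norm $\lesssim n^{7/2}|g|/\sqrt r$. For large $r$ this is at most $|g|/(4D)$, since $Dn^{7/2}\le r^{5/12}\sqrt{\log r}$. ∎

*Proof of Theorem 3.2.* For the upper bound take $K=(1-e^{-\delta_S^2})+\sum t^2k_t$, summed over the powers of two in $[1,r]$. Then $K\lesssim\delta_R^2\log r$. If $\delta_T\ge20n$, one term of the sum gives $K\gtrsim\delta_T^2/n^2\ge\delta_R^2/n^3$ on $\mathcal B$. Otherwise $\delta_R\le20n^{3/2}$, and (1.1) gives $K\gtrsim\min(1,\delta_R^2)\gtrsim\delta_R^2/n^3$.

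For the lower bound we may assume the hypotheses of Lemma 3.3, since bounded $r$ forces bounded $n$. Let $t$ range over the powers of two in $[2\log\max(n,100),\,r^{1/4}]$. There are $\asymp\log r$ of them. The group elements to which we apply the lemma have $|g|\lesssim n^{3/2}r^{1/4}$, so they lie in its range.

We use the fork argument familiar from embeddings of trees [8, 17]. Choose a Hilbert space valued map $b$ on $G$ with $\|b(g)-b(h)\|^2=\psi(g^{-1}h)$. Fix $j$ and $v\in[-1,1]^{j-1}$, and put
$$
p_\ell=b\big(D_j(\ell t)\big),\qquad q_\ell=b\big(T_j(e^tv)D_j(\ell t)\big),\qquad\ell=0,1,2 .
$$
By (3.1) and (2.1), $\|p_\ell-q_\ell\|\lesssim\log n$ for $\ell=1,2$. By the parallelogram law,
$$
\|p_0-2p_1+p_2\|^2=\|q_0-2q_1+q_2\|^2=4\psi(D_j(t))-\psi(D_j(2t))=:\Delta_j(t).
$$
Hence $\psi(T_j(e^tv))=\|p_0-q_0\|^2\lesssim\Delta_j(t)+\log^2n$. The sum $\sum_t\Delta_j(t)/t^2$ telescopes, and it is $O(1)$ because $\psi(D_j(t))\lesssim t^2$. Also $\sum_tt^{-2}\log^2n\lesssim1$. Thus
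$$
\sum_tt^{-2}\,\psi\big(T_j(e^tv)\big)\lesssim1.\tag{3.4}
$$

If $n<36$, take $j=2$ and $v=e_1$. Then $|T_j(e^tv)|\asymp t$, and (3.4) gives $D^2\gtrsim\log r$.

If $n\ge36$, apply Theorem 2.4 with $L=e^{t/2}$, and note that $\psi(U(xy^T))\lesssim\log^2n$. Together with (3.4) this gives $\sum_tt^{-2}\psi(z_L)\lesssim1$. By (2.2), $|z_L|\asymp n^{3/2}t$, so each summand is $\gtrsim n^3/D^2$. Hence $D^2\gtrsim n^3\log r$. ∎

## 4. Embeddings centered at the S-mean

We now let the embedding depend on the data. Let $X$ be a random matrix taking finitely many values in $\mathbb P_n$, and let $X'$ be an independent copy. The *S-mean* of $X$ is a minimizer $C$ of $\mathbb E\,\delta_S^2(X,C)$. It exists because this function of $C$ has compact sublevel sets. Define the negative definite kernels
$$
\kappa(Y,Z):=\frac12\int_0^\infty\|e^{-tY}-e^{-tZ}\|_F^2\,\frac{dt}t,\qquad
\kappa_C(Y,Z):=\kappa\big(C^{-1/2}YC^{-1/2},\,C^{-1/2}ZC^{-1/2}\big).
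$$

**Theorem 4.1.** *We have $\kappa_C\le\delta_S^2$ on all of $\mathbb P_n\times\mathbb P_n$, and*
$$
\mathbb E\,\kappa_C(X,X')\ \ge\ \mathbb E\,\delta_S^2(X,C)\ \ge\ \tfrac14\,\mathbb E\,\delta_S^2(X,X').\tag{4.1}
$$

Thus $e^{-\beta\kappa_C}$ is a substitute for $e^{-\beta\delta_S^2}$ that is positive definite for every $\beta>0$.

For Hermitian matrices $A,B$ with eigenvalues $a_i,b_j$ and orthonormal eigenvectors $p_i,q_j$, let $w_{ij}=|\langle p_i,q_j\rangle|^2$. As in the proof of the Hoffman–Wielandt inequality, these weights are doubly stochastic and satisfy
$$
\operatorname{tr}f_1(A)f_2(B)=\sum\nolimits_{i,j}w_{ij}f_1(a_i)f_2(b_j)\tag{4.2}
$$
for all functions $f_1,f_2$.

**Lemma 4.2.** *If $Y=e^A$ and $Z=e^B$, then $\kappa(Y,Z)=\sum_{i,j}w_{ij}\,s(a_i-b_j)\le\delta_S^2(Y,Z)$.*

*Proof.* Frullani's formula $\log x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$ gives
$$
\delta_S^2(Y,Z)=\frac12\int_0^\infty\operatorname{tr}\big(e^{-2tY}+e^{-2tZ}-2e^{-t(Y+Z)}\big)\frac{dt}t .
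$$
For scalars this is the known identity $\kappa(e^a,e^b)=s(a-b)$; see [21]. With (4.2) it yields the stated formula for $\kappa$. The upper bound follows from the Golden–Thompson inequality $\operatorname{tr}e^{-t(Y+Z)}\le\operatorname{tr}e^{-tY}e^{-tZ}$ [7, §IX.3]. ∎

*Proof of Theorem 4.1.* By congruence invariance we may take $C=I$. Lemma 4.2 gives the first claim. The first-order condition for the S-mean is $\mathbb E(X+I)^{-1}=I/2$, or equivalently
$$
\mathbb E\tanh\big(\tfrac12\log X\big)=0.\tag{4.3}
$$
Convexity of $s$ gives $s(a-b)\ge s(a)-\frac b2\tanh\frac a2$. By Lemma 4.2 and (4.2),
$$
\kappa(X,X')\ge\delta_S^2(X,I)-\tfrac12\operatorname{tr}\big[\tanh(\tfrac12\log X)\log X'\big].
$$
The last term has mean zero by independence and (4.3). This proves the first inequality in (4.1). The second follows from the triangle inequality for $\delta_S$. ∎

**Corollary 4.3.** *Let $(p_{ij})$ be a symmetric stochastic $N\times N$ matrix with second largest eigenvalue $\lambda<1$. For all $A_1,\dots,A_N\in\mathbb P_n$,*
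$$
\frac1{N^2}\sum_{i,j}\delta_S^2(A_i,A_j)\le\frac4{1-\lambda}\cdot\frac1N\sum_{i,j}p_{ij}\,\delta_S^2(A_i,A_j).
$$
*The same holds for arbitrary $A_i\in\mathbb C^{n\times n}$ with $\operatorname{rank}(A_i-A_j)$ in place of $\delta_S^2(A_i,A_j)$.*

*Proof.* Squared Hilbert space distances satisfy this inequality without the factor $4$. Apply that fact to $\kappa_C$, with $X$ uniform on the $A_i$.

For the second claim, let $P_i$ be the orthogonal projection onto the graph of $A_i$ in $\mathbb C^{2n}$. Then $\operatorname{rank}P_i=n$ and $\operatorname{rank}(P_i+P_j)=n+\operatorname{rank}(A_i-A_j)$. Hence, as $\epsilon\to0$,
$$
\delta_S^2(P_i+\epsilon I,\,P_j+\epsilon I)=\operatorname{rank}(A_i-A_j)\log(1/\epsilon)+O(1).
$$
Apply the first claim, divide by $\log(1/\epsilon)$, and pass to the limit. ∎

For computation it is convenient to have a finite-dimensional embedding. Set
$$
\gamma(u):=\operatorname{sign}(u)\sqrt{s(u)},\qquad\Lambda(Y):=\gamma\big(\log(C^{-1/2}YC^{-1/2})\big).
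$$

**Proposition 4.4.** *For all $Y,Z\in\mathbb P_n$ we have $\|\Lambda(Y)-\Lambda(Z)\|_F^2\le2\delta_S^2(Y,Z)$. Moreover,*
$$
\mathbb E\|\Lambda(X)-\Lambda(X')\|_F^2\ge\tfrac18\,\mathbb E\,\delta_S^2(X,X').
$$

*Proof.* Again take $C=I$. We have $(\gamma(a)-\gamma(b))^2\le2s(a-b)$. For $ab\ge0$ this follows from the scalar triangle inequality, and for $ab<0$ from $s(a)+s(b)\le s(|a|+|b|)$. Now (4.2) and Lemma 4.2 give the first claim.

Let $\tau(x)=\operatorname{sign}(x)\sqrt{1-e^{-2x^2}}$, so that $\tau(\gamma(u))=\tanh(u/2)$. The function $\tau$ is odd and increasing, and $\tau(x)/x$ decreases for $x>0$. For $b\ne0$, the ratio $\tau(yb)/\tau(b)$ is therefore at least $\min(y,1)$ if $y\ge0$, and at least $-\max(1,|y|)$ if $y<0$. In both cases, with $a=yb$,
$$
(a-b)^2+\rho(b)\tau(a)\ge b^2/3,\qquad\rho(b):=\frac{b^2}{2\tau(b)}.
$$
This also holds for $b=0$, with $\rho(0)=0$.

Sum this inequality with the weights $w_{ij}$ of $\Lambda(X)$ and $M=\mathbb E\Lambda(X)$, and take expectations. By (4.3) the second term vanishes, so $\mathbb E\|\Lambda(X)-M\|_F^2\ge\frac13\|M\|_F^2$. Hence
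$$
\mathbb E\,\delta_S^2(X,I)=\mathbb E\|\Lambda(X)\|_F^2\le4\,\mathbb E\|\Lambda(X)-M\|_F^2=2\,\mathbb E\|\Lambda(X)-\Lambda(X')\|_F^2 ,
$$
and (4.1) completes the proof. ∎

## 5. Near neighbor search

We work in exact arithmetic. A *matrix operation* means an eigendecomposition of order $n$, or $O(n^3)$ scalar operations, including elementary functions and rounding.

**Theorem 5.1.** *There is an absolute constant $c_0$ with the following property. Let $c>c_0$, $r>0$ and $\rho=c_0/c$. Any $N\ge2$ matrices in $\mathbb P_n$ admit a randomized data structure of size $O(n^2N^{1+\rho})$ that answers a query with $O(N^\rho\log N)$ matrix operations. If the query has a data point within $\delta_S$-distance $r$, then with probability at least $2/3$ the answer is a data point within distance $cr$.*

The passage from average distortion to a search tree follows the scheme of [2, 3, 14]. The new input is Proposition 4.4, and we include the rest for completeness. For a finite set $\mathcal P\subset\mathbb P_n$, let $R(\mathcal P)$ be the least radius of a closed $\delta_S$-ball, centered at some $Z\in\mathcal P$, that contains more than half of $\mathcal P$.

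**Lemma 5.2.** *If $R=R(\mathcal P)>0$, there is a random map $H:\mathbb P_n\to\{0,1\}$ such that $\Pr[H(X)\ne H(Y)]\lesssim\delta_S(X,Y)/R$ for all $X,Y$. Each value is always taken on $\gtrsim|\mathcal P|$ points of $\mathcal P$. The map is described by $O(n^2)$ numbers and evaluated with $O(1)$ matrix operations.*

*Proof.* Let $\mathcal Q$ consist of the points of $\mathcal P$ within distance $2R$ of $Z$. If $|\mathcal Q|<\frac34|\mathcal P|$, let $H$ compare $\delta_S(\cdot,Z)$ with a uniform threshold in $[R,2R]$.

Otherwise let $X,X'$ be independent and uniform on $\mathcal Q$. By minimality of $R$, we have $\delta_S(X,X')\ge R$ with probability at least $\frac13$. By Proposition 4.4, the quantity $y=\|\Lambda(X)-\Lambda(X')\|_F/R$ satisfies $y\le6$ and $\mathbb Ey^2\ge\frac1{24}$.

Let $\Gamma$ be a standard Gaussian vector in the space of Hermitian matrices, and let $\omega$ be uniform on $[0,1]$. Define $H(Y)$ as the parity of $\lfloor\operatorname{tr}(\Gamma\Lambda(Y))/R+\omega\rfloor$. Two matrices whose images under $\Lambda$ are at distance $yR$ are separated with probability at most $y$. For $y\le6$, this probability is at least $y\,\mathbb E[\,|\nu|\,1_{|\nu|\le1/6}]\gtrsim y^2$, where $\nu$ is a standard normal variable.

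So a fixed positive fraction of the pairs in $\mathcal Q$ is separated on average. With probability $\gtrsim1$, both values of $H$ are then taken on $\gtrsim|\mathcal Q|$ points. Conditioning on this event increases separation probabilities by at most a constant factor. ∎

*Proof of Theorem 5.1.* Build a tree recursively, stopping at empty sets. A node holding $\mathcal P$ is of one of two kinds.

- If $R(\mathcal P)\le(c-1)r$, store $Z$, delete the ball of radius $R(\mathcal P)$ about $Z$, and pass the remaining points to one child. A query returns $Z$ if it is within $cr$ of $Z$, and otherwise descends.
- If $R(\mathcal P)>(c-1)r$, split $\mathcal P$ between two children by Lemma 5.2. A query follows its value of $H$.

The tree has $O(N)$ nodes and depth $O(\log N)$. Fix a query and a data point within distance $r$ of it. If a node of the first kind deletes that point, then $Z$ is a valid answer. A node of the second kind separates the point from the query with probability $O(1/c)$. So one tree succeeds with probability at least $(1-O(1/c))^{O(\log N)}\ge N^{-\rho}$, if $c_0$ is large enough. Use $\lceil2N^\rho\rceil$ independent trees. ∎

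## 6. Discussion and future work

We have determined the order of the Hilbert space distortion of positive definite matrices under $\delta_S$, under $\delta_R$ on large balls, and under fractional powers of every $\delta_\Phi$. One family of kernels and one inequality on triangular matrices account for all these rates. For $\delta_S$, centering at the S-mean removes the dependence on the dimension on average.

Some questions are not settled here.

- Sra's Open Problem 1 [19] asks for a description of the subsets on which $\delta_S$ embeds *isometrically*. Our results concern distortion and do not provide one.
- What is the distortion of Riemannian balls of radius less than $n^{12}$?
- What is the best constant in Corollary 4.3?
- Can the exponent in Theorem 5.1 be lowered to $O(1/c^2)$? We have also not analyzed the preprocessing time, which includes computing an S-mean at some nodes.
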